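\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{them}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{numex}[prop]{Example}
\newtheorem{rmk}{Remark}

\newcommand{\gm}{\Gamma}
\newcommand{\half}{\tfrac12}
\newcommand{\DD}{\mathfrak D}
\newcommand{\TX}{\mathbb{T}X}
\newcommand{\Lie}{\mathcal L}
\newcommand{\U}{\Upsilon}
\newcommand{\trho}{\widetilde\rho}
\newcommand{\lcf}{[\![}
\newcommand{\rcf}{]\!]}

\begin{document}
\title{\bf Hamiltonian spaces for Manin pairs\\ and the Courant tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Iglesias Ponte and Xu which
identifies the Hamiltonian spaces of a quasi-Lie bialgebroid with
those of its Manin pair. The Courant tensor of the relevant Lagrangian
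subbundle is evaluated on product sections which need only meet the
subbundle at one point. Each axiom of a Hamiltonian space then appears
exactly once, as a component of the anchor or of this tensor.
\end{abstract}

\section{Introduction}

Alekseev and Kosmann-Schwarzbach \cite{AK} attached a moment map
theory to every Manin pair $(\mathfrak d,\mathfrak g)$. Their spaces
carry a bivector field, which depends on the choice of an isotropic
complement of $\mathfrak g$. Bursztyn, Crainic and \v Severa
\cite{BCS} removed this choice by encoding the action and the bivector
in one Dirac structure.

\medskip
Iglesias Ponte and Xu \cite{IX} extended this point of view to a Manin
pair $(\DD,A)$ over a manifold $S$. For them, a Hamiltonian space is a
map $J:X\to S$ with a suitable generalized Dirac structure $F$ over
its graph. Their main result \cite[Theorem~4.6]{IX} says that, when
$\DD=A\oplus A^*$ is the double of a quasi-Lie bialgebroid, such an
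$F$ amounts to an action of $A$ on $X$ and a compatible bivector field
$\Pi$. This equivalence underlies the Dirac-geometric approach to
quasi-Poisson spaces (see, for instance, \cite{MT}).

\medskip
The proof in \cite{IX} expands three types of brackets of sections of
$F$. The resulting conditions involve the Koszul bracket of $\Pi$, the
bracket on $A^*$ and Lie derivatives of sections of $A^*$, and they
are then converted into the axioms for $\Pi$ by further identities.
The result also appears in \cite[Proposition~3.5]{BIS}, with a
reference to the method of \cite{BCS}. Two other routes are available.
One is the description of morphisms of Manin pairs as Poisson maps of
graded principal bundles, outlined in \cite[Remark~2.12]{BIS} (see
also \cite{LS}); it rests on the correspondence between Courant
algebroids and graded symplectic manifolds, and on reduction of the
latter. The other is the criterion of \cite[Theorem~1.10]{CDN}, which
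extends one in \cite{AX}, for a subbundle $L\oplus L^\perp$ of a
double to be a generalized Dirac structure; it again leads to a
condition on the dual brackets.

\medskip
The purpose of this note is to give a proof which needs neither the
dual brackets nor graded geometry. The difficulty in a direct
computation is that $F$ involves the dual $\Phi:T^*X\to A^*$ of the
action, so that its sections mix the variables of $S$ and $X$. We
observe that the part of $F$ responsible for this lies in an isotropic
subbundle $B$ which is a product and is defined over all of
$S\times X$. Inside $B$, we may replace $\Phi(\alpha)$ by any section
of $A^*$ with the right value at one point. The computation then
splits in two. On $S$ we read off the definition of the double, and on
$X$ we use the Leibniz rule for a Lie derivative.

The tensor that we use is Courant's \cite{Co}. Our decomposition of
$F$ has the shape considered in \cite{AX,CDN}, and the idea of
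comparing Courant tensors across a Courant morphism occurs in the work
of Li-Bland and Meinrenken \cite{LM}. What we add is the use of the
substitution just described (Lemma~\ref{tensor}~\textit{ii)}) to
obtain the axioms directly.

\medskip
Section 2 fixes the notation and proves the lemma. Section 3 recalls
the two notions of Hamiltonian space and the linear algebra relating
them. Section 4 contains the proof of the theorem, followed by
reduction as a corollary.

\section{Preliminaries}

\subsection{Courant algebroids}

Let $E\to M$ be a \textbf{Courant algebroid} \cite{LWX}, with pairing
$(\cdot|\cdot)$, anchor $\trho$ and Dorfman bracket $\circ$. For
sections $e_1,e_2,e_3$ we write
\[
\U(e_1,e_2,e_3)=(e_1\circ e_2\,|\,e_3).
\]
Only two of the axioms will be used:
\begin{align}
\U(e_1,e_2,e_3)+\U(e_1,e_3,e_2)&=\trho(e_1)(e_2|e_3),\label{ax1}\\
\U(e_1,e_2,e_3)+\U(e_2,e_1,e_3)&=\trho(e_3)(e_1|e_2).\label{ax2}
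\end{align}
In a product $E_1\times E_2\to M_1\times M_2$ of Courant algebroids, a
\textbf{product section} is a pair formed by a section of $E_1$ and a
section of $E_2$. Such sections are bracketed componentwise, so on
them $\U$ is the sum of the contributions of the two factors.

\begin{numex}
The standard Courant algebroid $\TX=TX\oplus T^*X$ has anchor
$(u,\alpha)\mapsto u$, and
\[
((u,\alpha)|(v,\beta))=\alpha(v)+\beta(u),\qquad
(u,\alpha)\circ(v,\beta)=([u,v],\Lie_u\beta-i_vd\alpha).
\]
Given a bivector field $\Pi$, put $\Pi^\sharp\alpha=\Pi(\alpha,\cdot)$
and $s_\alpha=(\Pi^\sharp\alpha,-\alpha)$. Then
$(s_\alpha|s_\beta)=0$. If $\theta$ is a closed 1-form, the operator
$(v,\theta)\circ{}$ is the Lie derivative $\Lie_v$, which sends
$s_\alpha$ to $s_{\Lie_v\alpha}+((\Lie_v\Pi)^\sharp\alpha,0)$. Hence
\begin{equation}\label{standard}
\U((v,\theta),s_\alpha,s_\beta)=-(\Lie_v\Pi)(\alpha,\beta)
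\qquad\text{if }d\theta=0.
\end{equation}
Our signs for the Schouten bracket are those of \cite{IX}: for a
function $g$ and a vector field $v$,
\begin{equation}\label{schouten}
[\Pi,g]=\Pi(\cdot,dg),\qquad [\Pi,v]=-\Lie_v\Pi,\qquad
\half[\Pi,\Pi](dg,\cdot,\cdot)=\Lie_{\Pi^\sharp dg}\Pi .
\end{equation}
The last formula says that $\half[\Pi,\Pi]$ is the Jacobiator of the
bracket $\Pi(dg,dh)$.
\end{numex}

\begin{numex}
A \textbf{quasi-Lie bialgebroid} $(A,\delta,\Omega)$ is a Lie
algebroid $(A,\lcf\cdot,\cdot\rcf,\rho)$ over $S$, with a degree one
derivation $\delta$ of the Gerstenhaber algebra
$\gm(\wedge^\bullet A)$ and a section $\Omega$ of $\wedge^3A$ such
that $\delta^2=\lcf\Omega,\cdot\rcf$ and $\delta\Omega=0$. Its
\textbf{double} \cite{Roy} is the Courant algebroid $A\oplus A^*$ with
pairing $(a+\xi|b+\eta)=\xi(b)+\eta(a)$, with anchor
$\trho(a+\xi)f=\rho(a)f+\delta f(\xi)$, and with the bracket
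determined by Eqs.~\eqref{ax1}, \eqref{ax2} and
\begin{equation}\label{double}
a\circ b=\lcf a,b\rcf,\qquad
\U(a,\xi,\eta)=-\delta a(\xi,\eta),\qquad
\U(\xi,\eta,\zeta)=\Omega(\xi,\eta,\zeta),
\end{equation}
for $a,b\in\gm(A)$ and $\xi,\eta,\zeta\in\gm(A^*)$.
\end{numex}

\subsection{Generalized Dirac structures and the Courant tensor}

Let $Q\subset M$ be a closed embedded submanifold and $F\to Q$ a
subbundle of $E|_Q$. We say that $e\in\gm(E)$ is a section
\textbf{along} $F$ if $e|_Q\in\gm(F)$.

\begin{defn}[\cite{AX}]
The subbundle $F$ is a \textbf{generalized Dirac structure} if it is
Lagrangian ($F=F^\perp$), if $\trho(F)\subset TQ$, and if the sections
along $F$ are closed under $\circ$. When $Q=M$, we call $(E,F)$ a
\textbf{Manin pair}.
\end{defn}

\begin{lem}\label{tensor}
Suppose that $F\to Q$ is isotropic and $\trho(F)\subset TQ$.
\begin{itemize}
\item[i)] There is a tensor $\U_F\in\gm(\wedge^3F^*)$ such that
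\begin{equation}\label{eval}
\U_F(e_1(q),e_2(q),e_3(q))=\U(e_1,e_2,e_3)(q)
\end{equation}
for $q\in Q$ and all sections $e_i$ along $F$. If $F$ is Lagrangian,
it is a generalized Dirac structure if and only if $\U_F=0$.
\item[ii)] Let $B\to M$ be an isotropic subbundle of $E$, let $N\to Q$
be a subbundle of both $F$ and $B|_Q$, and fix $q\in Q$. Then
Eq.~\eqref{eval} also holds if $e_2,e_3$ are sections of $B$ whose
values at $q$ lie in $N_q$, and $e_1$ is either a section of the same
kind or a section along $F$.
\end{itemize}
\end{lem}

\begin{proof}
The expression $\U$ is pointwise in its last argument. It is therefore
pointwise in any argument which can be moved to the last place at the
cost of a sign.

\textit{i)} For sections along $F$, the right-hand sides of
Eqs.~\eqref{ax1} and \eqref{ax2} vanish on $Q$, since they are
derivatives, in directions tangent to $Q$, of functions which vanish
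on $Q$. So $\U|_Q$ is alternating on such sections, hence pointwise.
The tensor obtained vanishes exactly when all the brackets
$(e_1\circ e_2)|_Q$ lie in $F^\perp$.

\textit{ii)} By Eq.~\eqref{ax1}, $\U(e_1,\cdot,\cdot)$ is skew on
$\gm(B)$ for every $e_1\in\gm(E)$, and by Eq.~\eqref{ax2}, $\U$ is
alternating when all three arguments are in $\gm(B)$. So, in both
cases, we may replace the given sections of $B$ by other sections of
$B$ with the same values at $q$. Choose the new ones by extending each
value to a section of $N$, and then to a section of $B$. All three
arguments are now along $F$, and \textit{i)} applies.
\end{proof}

\section{Hamiltonian spaces}

From now on $J:X\to S$ is a smooth map, and
$Q=\{(J(x),x)\mid x\in X\}\subset S\times X$ is its graph.

\subsection{The two definitions}

\begin{defn}[\cite{IX}]\label{ham-pair}
A \textbf{Hamiltonian space for a Manin pair} $(\DD,A)$ over $S$ is a
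map $J:X\to S$ with a generalized Dirac structure
$F\subset\DD\times\TX$ over $Q$ such that
\begin{itemize}
\item[\textit{i)}] $F\cap(0\times TX)=0$;
\item[\textit{ii)}] at each point, the image of $F\cap(\DD\times TX)$
in $\DD$ is $A$.
\end{itemize}
\end{defn}

Now let $(A,\delta,\Omega)$ be a quasi-Lie bialgebroid over $S$. A
bundle map $\Phi:T^*X\to A^*$ over $J$ assigns to each
$P\in\gm(\wedge^pA)$ the multivector field on $X$ given by
\[
\widehat P(\alpha_1,\dots,\alpha_p)
=P(\Phi(\alpha_1),\dots,\Phi(\alpha_p)).
\]

\begin{defn}[see \cite{IX}]\label{ham-qlb}
The map $\Phi$ and a bivector field $\Pi$ make $X$ a
\textbf{Hamiltonian $A$-space} with momentum map $J$ if, for all
$f\in C^\infty(S)$ and $a,b\in\gm(A)$,
\begin{align}
\hat a(J^*f)&=J^*(\rho(a)f),\tag{H1}\label{H1}\\
[\Pi,J^*f]&=\widehat{\delta f},\tag{H2}\label{H2}\\
[\hat a,\hat b]&=\widehat{\lcf a,b\rcf},\tag{H3}\label{H3}\\
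[\Pi,\hat a]&=\widehat{\delta a},\tag{H4}\label{H4}\\
\half[\Pi,\Pi]&=\widehat\Omega.\tag{H5}\label{H5}
\end{align}
\end{defn}

Since $\widehat{fa}=(J^*f)\hat a$ holds automatically,
Eqs.~\eqref{H1} and \eqref{H3} say that $a\mapsto\hat a$ is a Lie
algebroid action on $J:X\to S$.

\subsection{The underlying Lagrangian subbundle}

Let $\DD=A\oplus A^*$, and let $(\Phi,\Pi)$ be any bundle map and
bivector field as above, subject to no equations. For $a\in\gm(A)$ and
$\alpha\in T^*_xX$ put
\[
k_a=(a,(\hat a,0)),\qquad n_\alpha=(\Phi(\alpha),s_\alpha).
\]
Thus $k_a$ is a product section of $\DD\times\TX$, and $n_\alpha$ is a
vector over $q=(J(x),x)$. The vectors $k_a(q)-n_\alpha$ form a
subbundle over $Q$, namely
\[
F_{\Phi,\Pi}=\{(a-\Phi(\alpha),(\hat a-\Pi^\sharp\alpha,\alpha))
\mid x\in X,\ a\in A_{J(x)},\ \alpha\in T_x^*X\}.
\]
The following piece of linear algebra is known \cite{BCS,BIS,IX}. We
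include its proof for completeness.

\begin{prop}\label{linear}
The assignment $(\Phi,\Pi)\mapsto F_{\Phi,\Pi}$ is a bijection onto
the set of Lagrangian subbundles over $Q$ which satisfy i) and ii) in
Definition~\ref{ham-pair}.
\end{prop}

\begin{proof}
We have $(k_a|k_b)=0$, $(n_\alpha|n_\beta)=0$ and
$(k_a|n_\alpha)=\Phi(\alpha)(a)-\alpha(\hat a)=0$, so $F_{\Phi,\Pi}$
is Lagrangian by its rank. Setting $\alpha=0$ gives \textit{i)} and
\textit{ii)}.

Conversely, let $F$ be Lagrangian and satisfy these conditions. They
imply $F\cap(A^*\times TX)=0$, so $F$ projects isomorphically onto
$J^*A\oplus T^*X$. By \textit{ii)}, the element above $(a,0)$ has the
form $(a,(\hat a,0))$, and this defines $\Phi$. Let
$(\xi,(u,-\alpha))$ be the element above $(0,-\alpha)$. It is
orthogonal to the previous ones, so $\xi=\Phi(\alpha)$. It is also
orthogonal to itself, so the bundle map $\alpha\mapsto u$ is skew, and
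this defines $\Pi$. The two constructions are inverse to each other.
\end{proof}

\section{The correspondence}

\subsection{The main theorem}

\begin{them}[Iglesias Ponte--Xu]\label{main}
Let $(A,\delta,\Omega)$ be a quasi-Lie bialgebroid over $S$, let
$\Phi:T^*X\to A^*$ be a bundle map over $J:X\to S$, and let $\Pi$ be a
bivector field on $X$. Then $(\Phi,\Pi)$ makes $X$ a Hamiltonian
$A$-space if and only if $F_{\Phi,\Pi}$ makes $J:X\to S$ a Hamiltonian
space for the Manin pair $(A\oplus A^*,A)$. Every Hamiltonian space
for this Manin pair arises from a unique $(\Phi,\Pi)$.
\end{them}

\begin{proof}
By Proposition~\ref{linear}, it suffices to show that $F=F_{\Phi,\Pi}$
is a generalized Dirac structure if and only if
Eqs.~\eqref{H1}--\eqref{H5} hold. All the formulas below are evaluated
at an arbitrary point $q=(J(x),x)$ of $Q$.

\medskip
\textit{The anchor.} A vector is tangent to $Q$ exactly when it
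annihilates the functions $\bar f=f-J^*f$ on $S\times X$, for
$f\in C^\infty(S)$. We have
\[
\trho(k_a)\bar f=J^*(\rho(a)f)-\hat a(J^*f),\qquad
\trho(n_\alpha)\bar f=\widehat{\delta f}(\alpha)-\Pi(\alpha,dJ^*f).
\]
So $\trho(F)\subset TQ$ is equivalent to Eqs.~\eqref{H1} and
\eqref{H2}. Assume that these hold. By Lemma~\ref{tensor}~\textit{i)},
it remains to find when the 3-form $\U_F$ vanishes.

\medskip
\textit{The Courant tensor.} Since
$k_a\circ k_b=(\lcf a,b\rcf,([\hat a,\hat b],0))$, we get
\[
\U_F(k_a,k_b,k_c)=0,\qquad
\U_F(k_a,k_b,n_\alpha)
=\alpha\big(\widehat{\lcf a,b\rcf}-[\hat a,\hat b]\big).
\]
The vectors $n_\alpha$ form a subbundle $N$ of $F$, contained in the
isotropic subbundle
\[
B=A^*\times\{s_\alpha\mid\alpha\in T^*X\}\longrightarrow S\times X.
\]
Given $\alpha_1,\alpha_2,\alpha_3\in T^*_xX$, choose
$\xi_i\in\gm(A^*)$ and $g_i\in C^\infty(X)$ with
$\xi_i(J(x))=\Phi(\alpha_i)$ and $d_xg_i=\alpha_i$. Then
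$(\xi_i,s_{dg_i})$ is a product section of $B$ with value
$n_{\alpha_i}$ at $q$. By Lemma~\ref{tensor}~\textit{ii)} we may
compute with these sections, and
Eqs.~\eqref{standard}--\eqref{double} give
\begin{align*}
\U_F(k_a,n_{\alpha_2},n_{\alpha_3})
&=\U(a,\xi_2,\xi_3)+\U((\hat a,0),s_{dg_2},s_{dg_3})\\
&=\big(-\widehat{\delta a}+[\Pi,\hat a]\big)(\alpha_2,\alpha_3),\\[4pt]
\U_F(n_{\alpha_1},n_{\alpha_2},n_{\alpha_3})
&=\U(\xi_1,\xi_2,\xi_3)+\U(s_{dg_1},s_{dg_2},s_{dg_3})\\
&=\big(\widehat\Omega-\half[\Pi,\Pi]\big)(\alpha_1,\alpha_2,\alpha_3).
\end{align*}
The vectors $k_a(q)$ and $n_\alpha$ span $F_q$, and $\U_F$ is
alternating. Hence $\U_F=0$ is equivalent to Eqs.~\eqref{H3},
\eqref{H4} and \eqref{H5}.
\end{proof}

\begin{rmk}
The proof makes no assumption on the rank of $J$ or $\Phi$. It does
not use the Jacobi identity of the double either.
\end{rmk}

\begin{rmk}
In \cite{IX}, the bracket of two sections of $N$ is computed for
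1-forms $\alpha$ such that $\Phi(\alpha)$ comes from a section of
$A^*$. These forms need not span $T^*X$. For example, let $S$ be a
point and let $A$ be the Lie algebra of vector fields on
$X=\mathbb R^n$ spanned by the $\partial_i$ and $\sum x^i\partial_i$.
Then $\Phi(\sum h_i\,dx^i)=(h_1,\dots,h_n,\sum x^ih_i)$ is constant on
an open set only if all the $h_i$ vanish there. The question does not
arise above, because $\xi_i$ has to match $\Phi(dg_i)$ at one point
only.
\end{rmk}

\subsection{Reduction}

The reduction theorem \cite[Theorem~3.5]{IX} now follows by the usual
quasi-Poisson argument (compare \cite[Theorem~4.2.2]{AK}). Here we use
the standard fact that, in any Manin pair $(\DD,A)$, the subbundle $A$
has an isotropic complement, and that such a complement identifies
$\DD$ with the double of a quasi-Lie bialgebroid $(A,\delta,\Omega)$
\cite{Roy}.

\begin{cor}
Let $(X,J,F)$ be a Hamiltonian space for a Manin pair $(\DD,A)$. The
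$A$-invariant functions on $X$ form a Poisson algebra, where
$\{g,h\}(x)=u(h)$ for any $(e,(u,d_xg))\in F$. In particular, if the
orbit space is a manifold and the quotient map is a submersion, the
orbit space is a Poisson manifold.
\end{cor}

\begin{proof}
Choose a complement and write $F=F_{\Phi,\Pi}$. A function $g$ is
invariant exactly when $\Phi(dg)=0$, and then $\widehat{\delta a}$ and
$\widehat\Omega$ vanish on $dg$. The vectors $u$ in the statement are
those of the form $\hat a-\Pi^\sharp dg$, so $\{g,h\}=-\Pi(dg,dh)$ for
invariant $g$ and $h$. By Eq.~\eqref{H4},
$\hat a\{g,h\}=\widehat{\delta a}(dg,dh)=0$, so $\{g,h\}$ is
invariant. By Eq.~\eqref{H5}, the Jacobiator is given by
$\widehat\Omega$, so it vanishes on invariant functions.
\end{proof}

\end{document}
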